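# A SHORT PROOF OF THE SLY–HEYDE LIMIT THEOREM FOR INFINITE VARIANCE FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

Sly and Heyde showed that the partial sums of a power-tailed function of a long-range dependent Gaussian sequence converge to a Hermite process, to $\alpha$-stable Lévy motion or to an independent sum of the two. We give a short proof, including the critical case and convergence in the $J_1$-topology. Once a polynomial is subtracted from the function, a second moment estimate shows that the conditional characteristic functions of the summands behave as in the independent case. No point processes, truncation of the tails or hypercontractivity theorem are needed.

**1. Introduction.** Let $(\xi_j)_{j\in\mathbb Z}$ be independent standard Gaussians, let $\mathcal F_j=\sigma(\xi_l:l\le j)$ and put

$$X_j=\sum_{l=0}^\infty b_l\xi_{j-l}.$$

Here $\sum b_l^2=1$ and $b_l=l^{H-3/2}L_1(l)$ for $l\ge1$, with $\frac12<H<1$ and $L_1$ slowly varying. We write $X$ for a standard Gaussian variable and $h_k$ for the monic Hermite polynomials. For square integrable $f$, the limits of the partial sums of $f(X_j)$ were found in [5, 6, 15]. Our subject is the class of functions for which

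$$\frac{P(f(X)>x)}{x^{-\alpha}L_2(x)}\to\frac{1+\beta}2,\qquad \frac{P(f(X)<-x)}{x^{-\alpha}L_2(x)}\to\frac{1-\beta}2\tag{1.1}$$

as $x\to\infty$, where $0<\alpha<2$, $\beta\in[-1,1]$ and $L_2$ is slowly varying. Choose $a_n=n^{1/\alpha}L_3(n)$, with $L_3$ slowly varying, so that $nP(|f(X)|>a_n)\to1$.

Suppose first that $1<\alpha<2$ and $Ef(X)=0$. The coefficients $f_k=E(f(X)h_k(X))/k!$ exist by Hölder's inequality, and the Hermite rank $\kappa$ is the first index for which $f_k\neq0$. Set

$$\gamma_k=1-k(1-H),\qquad d_n=n^{\gamma_\kappa}L_1(n)^\kappa .$$

Two processes occur in the limit. One is the Hermite process, defined for $\gamma_\kappa>\frac12$ from a two-sided Brownian motion $B$ by the multiple Wiener–Itô integral

$$R_{\kappa,H}(t)=\int_{\mathbb R^\kappa}\int_0^t\prod_{l=1}^\kappa(s-x_l)_+^{H-3/2}\,ds\,dB(x_1)\cdots dB(x_\kappa).$$

The other is the $\alpha$-stable Lévy motion $R^*$ with $Ee^{iuR^*(t)}=e^{t\psi(u)}$, where

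$$\psi(u)=-\frac{\Gamma(2-\alpha)\cos(\pi\alpha/2)}{1-\alpha}\,|u|^\alpha\Big(1-i\beta\operatorname{sign}(u)\tan\frac{\pi\alpha}2\Big).$$

The symbol $\Rightarrow$ denotes weak convergence in $D[0,T]$, for any $T>0$, with the Skorohod $J_1$-topology.

THEOREM 1.1 (Sly and Heyde [13]). *Assume (1.1) with $1<\alpha<2$ and $Ef(X)=0$, and suppose that $d_n/a_n\to\lambda\in[0,\infty]$.*

(i) *If $\lambda=\infty$, then $d_n^{-1}\sum_{j=1}^{\lfloor nt\rfloor}f(X_j)\Rightarrow f_\kappa R_{\kappa,H}(t)$.*

(ii) *If $\lambda=0$, then $a_n^{-1}\sum_{j=1}^{\lfloor nt\rfloor}f(X_j)\Rightarrow R^*(t)$.*

(iii) *If $0<\lambda<\infty$, then $a_n^{-1}\sum_{j=1}^{\lfloor nt\rfloor}f(X_j)\Rightarrow\lambda f_\kappa R_{\kappa,H}(t)+R^*(t)$, with $R_{\kappa,H}$ and $R^*$ independent.*

These are the three cases of [13], since $\lambda=\infty$ when $\gamma_\kappa>1/\alpha$, $\lambda=0$ when $\gamma_\kappa<1/\alpha$ and $\lambda=\lim L_1(n)^\kappa/L_3(n)$ when $\gamma_\kappa=1/\alpha$. The same argument covers $\alpha\le1$, where [13] states convergence of the finite-dimensional distributions.

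THEOREM 1.2. *Assume (1.1) with $0<\alpha\le1$. Let $\mu_n=0$ if $\alpha<1$ and $\mu_n=E(f(X)I(|f(X)|\le a_n))$ if $\alpha=1$. Then $a_n^{-1}\sum_{j=1}^{\lfloor nt\rfloor}(f(X_j)-\mu_n)$ converges weakly, in the $J_1$-topology, to the $\alpha$-stable Lévy motion that is the limit for independent $X_j$.*

The proof in [13] is the only one of the whole of Theorem 1.1 that we know. It shows, by hypercontractivity and chaos expansions, that the large values of $f(X_j)$ form an asymptotically Poisson process independent of $B$. It then treats the small values and the conditional means of the large values separately, and finally removes the truncation.

We instead subtract the first few Hermite terms from $f$. This does not change the tails, and it leaves a function $g$ of high rank. We then study the bounded variables $E(e^{iug(X_j)/a_n}-1\,|\,\mathcal F_{j-1})$. Their Hermite terms of low order are at most about $1/n$ in size, while long memory magnifies them by only about $n^H$. The rest is smaller than $n^{-1/2}$ by a power of $n$, and is magnified by only about $n^{1/2}$. The sum of these variables is therefore close to its mean. This estimate, Lemma 2.1, gives the stable limit, the tightness and the independence.

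Several of the ideas come from earlier work. Smoothing by conditioning on the past and testing against functionals of one Brownian motion are both used in [13]. Lemma 2.2 is Jakubowski's principle of conditioning [9]. The work closest in method is that of El Machkouri, Jakubowski and Volný [7]. They combine this principle with an $L^p$-improving transition operator to obtain stable laws for geometrically mixing Markov chains, including the Gaussian AR(1) sequence. One-step Gaussian smoothing is used for finite variance functionals in [12], and the bound on the bivariate normal density in Lemma 2.1 is familiar from Berman [3]. Splitting off finitely many Hermite terms is also a known device. See [2], which reports its use under infinite variance for almost sure rates, as well as a Hermite limit under a moment condition. Lemma 2.3 is the classical theorem of [6, 15], which [13] quotes. We include a proof by convergence of kernels, as in [14, 15].

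For an example, take $H=\frac56$ and $f(x)=|x|^{-2/3}-E|X|^{-2/3}$, and let $L_1$ have a finite positive limit. Then $\alpha=\frac32$ and $\kappa=2$, so case (iii) applies. In the proof, the term $f_2(x^2-1)$ produces the Hermite process and $f(x)-f_2(x^2-1)$ produces the Lévy motion.

**2. Proof.** Throughout, $\epsilon>0$ may be taken arbitrarily small, $n$ is large and constants $C$ do not depend on $n$. By shifting indices, which replaces $L_1$ by an asymptotically equivalent function, we may assume that $b_0\neq0$. Then

$$X_j=b_0\xi_j+\sqrt\theta\,U_j,\qquad\theta=1-b_0^2\in(0,1),$$

where $(U_j)$ is a stationary standard Gaussian sequence and $U_j$ is $\mathcal F_{j-1}$-measurable. For each $n$ we realize the innovations as $\xi_j=\sqrt n\,(B(j/n)-B((j-1)/n))$, which does not affect their law.

We first record a standard maximal inequality. Let $(W_j)$ be either $(X_j)$ or $(U_j)$, let $k\ge1$, and let $\varphi$ be a square integrable complex function orthogonal to $h_0,\dots,h_{k-1}$. Then, with $C$ independent of $\varphi$,

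$$\Big\|\max_{m\le nT}\Big|\sum_{j=1}^m\varphi(W_j)\Big|\,\Big\|_2\le Cn^{\max(\gamma_k,1/2)+\epsilon}\,\|\varphi(X)\|_2.\tag{2.1}$$

To see this, recall that $Eh_l(X')h_m(X'')=l!\,\rho^lI(l=m)$ for a standard Gaussian pair with correlation $\rho$. The correlation of $W$ at lag $m\geq 1$ is at most $\theta^{-1}\sum_l|b_lb_{l+m}|=O(m^{2H-2+\epsilon})$ in modulus. So any $m\le N=\lfloor nT\rfloor$ consecutive terms have a sum with second moment at most $Am$, where

$$A=\|\varphi(X)\|_2^2\sum_{|l|<N}|EW_0W_l|^k\le Cn^{(2\gamma_k-1)_++\epsilon}\|\varphi(X)\|_2^2 .$$

Each initial segment of $\{1,\dots,N\}$ is a disjoint union of dyadic blocks of distinct lengths. By Cauchy–Schwarz, the squared maximum is at most $1+\log_2N$ times the sum of the squared moduli of all dyadic block sums. Its mean is thus at most $(1+\log_2N)^2AN$. This is the Rademacher–Menshov bound, and it gives (2.1).

Now fix $K$ with $\gamma_K\le\frac12$ and $p$ with $\max(\alpha,1+\theta)<p<2$, and let $q=p/(p-1)$. Define

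$$g=f-\sum_{k=1}^{K-1}f_kh_k,\qquad S_n(t)=a_n^{-1}\sum_{j=1}^{\lfloor nt\rfloor}g(X_j),\qquad e_n(x)=e^{iug(x)/a_n}-1,$$

where $u\in\mathbb R$ is fixed. Polynomials in $X$ have all moments, so $g$ also satisfies (1.1), and $Eg(X)=0$. The stable limit theorem for independent summands ([8], Sections XVII.1 and XVII.5) therefore says that

$$nEe_n(X)\to\psi(u).\tag{2.2}$$

For $1<r<\alpha$ and real $y$, we have $|e^{iy}-1|^p\le4|y|^r$ and $|e^{iy}-1-iy|\le2|y|^r$. Moreover, $Eg(X)h_k(X)=0$ for $k<K$, and $E|g(X)|^r|h_k(X)|<\infty$ by Hölder's inequality. Taking $r$ close to $\alpha$, we get

$$E|e_n(X)|^p+\sum_{k=1}^{K-1}|Ee_n(X)h_k(X)|=O(n^{-1+\epsilon}),\tag{2.3}$$

because each term is $O(a_n^{-r})$. The analysis of $S_n$ uses nothing about $g$ beyond (2.2) and (2.3).

LEMMA 2.1. *For every $u\in\mathbb R$ and $T>0$,*

$$\sup_{0\le s\le t\le T}\Big|\prod_{ns<j\le nt}E\big(e^{iug(X_j)/a_n}\,\big|\,\mathcal F_{j-1}\big)-e^{(t-s)\psi(u)}\Big|\to0\quad\text{in probability.}$$

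PROOF. The $j$th factor is $1+\varphi_n(U_j)$, where $\varphi_n(x)=Ee_n(b_0X+\sqrt\theta\,x)$. It has modulus at most $1$, so $\operatorname{Re}\varphi_n\le0$. On the left half-plane, $e^z$ is $1$-Lipschitz and $|e^z-1-z|\le|z|^2$. The supremum is therefore at most

$$\sum_{j=1}^{\lfloor nT\rfloor}|\varphi_n(U_j)|^2+2\sup_{t\le T}\Big|\sum_{j=1}^{\lfloor nt\rfloor}\varphi_n(U_j)-t\psi(u)\Big|.\tag{2.4}$$

We have $\|\varphi_n(X)\|_2^2=Ee_n(X')\overline{e_n(X'')}$ for a standard Gaussian pair with correlation $\theta$. The largest eigenvalue of its covariance matrix is $1+\theta$, so its density is at most $Ce^{-(x^2+y^2)/(2+2\theta)}$. Since $q\theta<1+\theta$, Hölder's inequality and (2.3) give

$$\|\varphi_n(X)\|_2\le CE\big(|e_n(X)|\,e^{\theta X^2/(2+2\theta)}\big)\le C\|e_n(X)\|_p=O(n^{-1/p+\epsilon}).\tag{2.5}$$

As $p<2$, the first term of (2.4) tends to $0$ in mean.

For the second term, write $\varphi_n=Ee_n(X)+\varphi_n^{\rm low}+\varphi_n^{\rm high}$, where $\varphi_n^{\rm low}$ collects the Hermite terms of orders $1,\dots,K-1$. Since $X_j$ and $U_j$ have correlation $\sqrt\theta$,

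$$E\varphi_n(U_j)h_k(U_j)=Ee_n(X_j)h_k(U_j)=\theta^{k/2}Ee_n(X)h_k(X).$$

Hence $\|\varphi_n^{\rm low}(X)\|_2=O(n^{-1+\epsilon})$ by (2.3), while $\|\varphi_n^{\rm high}(X)\|_2=O(n^{-1/p+\epsilon})$ by (2.5). Applying (2.1) with $k=1$ and with $k=K$,

$$\Big\|\max_{m\le nT}\Big|\sum_{j=1}^m\varphi_n(U_j)-mEe_n(X)\Big|\,\Big\|_2\le Cn^{H-1+2\epsilon}+Cn^{1/2-1/p+2\epsilon}\to0.$$

Together with (2.2), this proves the lemma. □

LEMMA 2.2 ([9]). *For each $n$, let $Y_j=Y_{n,j}$ be real and $\mathcal F_j$-measurable, with $j$ ranging over a finite interval. If $\Pi_n=\prod_jE(e^{iY_j}|\mathcal F_{j-1})$ converges in probability to a constant $z\neq0$, then $E\exp(i\sum_jY_j)\to z$.*

PROOF. The partial product $\pi_j$, up to and including index $j$, is $\mathcal F_{j-1}$-measurable, and $|\pi_j|$ is nonincreasing. Replace $Y_j$ by $Y_jI(|\pi_j|\ge|z|/2)$. With probability tending to $1$ this changes neither the sum nor the product, and the new partial products all have modulus at least $|z|/2$. For the new variables, $\exp(i\sum_{l\le j}Y_l)/\pi_j$ is a bounded martingale with mean $1$. So

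$$\big|Ee^{i\sum Y_j}-z\big|=\big|E\big(e^{i\sum Y_j}(1-z/\Pi_n)\big)\big|\le E|1-z/\Pi_n|\to0$$

by bounded convergence. □

PROPOSITION 2.1. *We have $S_n\Rightarrow R^*$. Moreover, let $V$ be a square integrable functional of $B$, and let $u(\cdot)$ be a finite real linear combination of indicators of intervals $(s,t]\subset(0,\infty)$. Then*

$$E\big(Ve^{i\int u\,dS_n}\big)\to EV\cdot Ee^{i\int u\,dR^*}.\tag{2.6}$$

PROOF. By uniqueness of Fourier transforms, the variables $V=\exp(i\int v\,dB)$, with $v$ real, continuous and compactly supported, span a dense subspace of $L^2(\sigma(B))$. It suffices to prove (2.6) for these. Put

$$Y_j'=u(j/n)g(X_j)/a_n,\qquad Y_j''=v(j/n)\xi_j/\sqrt n.$$

Only $O(n)$ of these are nonzero, $\sum Y_j'=\int u\,dS_n$, and $\sum Y_j''\to\int v\,dB$ in $L^2$. We have

$$E(e^{iY_j'+iY_j''}|\mathcal F_{j-1})-E(e^{iY_j'}|\mathcal F_{j-1})\,Ee^{iY_j''}=E\big((e^{iY_j'}-1)(e^{iY_j''}-Ee^{iY_j''})\,\big|\,\mathcal F_{j-1}\big).$$

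By Hölder's inequality with exponents $p,q$ and by (2.3), the right side has $L^1$-norm $O(n^{-1/p+\epsilon}n^{-1/2})=o(1/n)$, uniformly in $j$. Both terms on the left have modulus at most $1$, so their products over $j$ differ by $o(1)$ in $L^1$. Applying Lemma 2.1 on each interval where $u$ is constant, we obtain

$$\prod_jE(e^{iY_j'+iY_j''}|\mathcal F_{j-1})\to\exp\Big(\int\psi(u(t))\,dt-\frac12\int v(t)^2\,dt\Big)$$

in probability. The limit is the right side of (2.6), so Lemma 2.2 proves (2.6). The case $V=1$ is convergence of the finite-dimensional distributions.

Given this, Aldous's criterion ([1]; [11], Theorems 16.10 and 16.11) yields $J_1$-convergence in $D[0,\infty)$ provided that

$$S_n(\tau_n+\delta_n)-S_n(\tau_n)\to0\quad\text{in probability}\tag{2.7}$$

for all uniformly bounded stopping times $\tau_n$ of $S_n$ and all positive constants $\delta_n\to0$. Fix $u\in\mathbb R$ and take

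$$Y_j=I(\tau_n<j/n\le\tau_n+\delta_n)\,ug(X_j)/a_n.$$

The indicator is $\mathcal F_{j-1}$-measurable, so $\Pi_n$ is the product in Lemma 2.1 with $s=\tau_n$ and $t=\tau_n+\delta_n$. It therefore tends to $1$ in probability. By Lemma 2.2, the characteristic function of the increment in (2.7) tends to $1$, which proves (2.7). Since $R^*$ is almost surely continuous at $T$, the convergence also holds in $D[0,T]$. □

It remains to treat the polynomial that was subtracted.

LEMMA 2.3 ([6, 15]). *Suppose that $\gamma_\kappa>\frac12$ and let $Q_n(t)=d_n^{-1}\sum_{j=1}^{\lfloor nt\rfloor}h_\kappa(X_j)$. Then $R_{\kappa,H}$ has a continuous version, and $\sup_{t\le T}|Q_n(t)-R_{\kappa,H}(t)|\to0$ in probability.*

PROOF. We use Potter's bound ([4], Theorem 1.5.6): if $c_m$ is regularly varying with index $a$, then $|c_m|/c_n\le C((m/n)^{a-\epsilon}+(m/n)^{a+\epsilon})$ for all $m\ge1$ and large $n$. We also use Itô's formula (see [10]): if $\int\phi^2=1$, then $h_\kappa(\int\phi\,dB)$ is the multiple integral of $\phi(x_1)\cdots\phi(x_\kappa)$.

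Put $b_l=0$ for $l<0$. Then $X_j=\int\sqrt n\,b_{j-\lceil nx\rceil}\,dB(x)$ and $d_n=n^{1+\kappa/2}b_n^\kappa$, so $Q_n(t)$ is the multiple integral of

$$\int_0^{\lfloor nt\rfloor/n}\prod_{l=1}^\kappa w_n(s,x_l)\,ds,\qquad w_n(s,x)=b_{\lceil ns\rceil-\lceil nx\rceil}/b_n.\tag{2.8}$$

For $s\ne x$, we have $w_n(s,x)\to(s-x)_+^{H-3/2}$. Since $|\lceil ns\rceil-\lceil nx\rceil|+1\ge n|s-x|$, Potter's bound for $c_m=b_{m-1}$ gives $|w_n(s,x)|\le Cw(s-x)$, where $w(y)=|y|^{H-3/2-\epsilon}+|y|^{H-3/2+\epsilon}$. By scaling, $\int w(s-x)w(s'-x)\,dx\le C|s-s'|^{2H-2-2\epsilon}$ for $s,s'\in[0,t]$. Hence, for small $\epsilon$,

$$\int_{\mathbb R^\kappa}\Big(\int_0^t\prod_{l=1}^\kappa w(s-x_l)\,ds\Big)^2dx\le C\int_0^t\!\!\int_0^t|s-s'|^{2\gamma_\kappa-2-2\kappa\epsilon}\,ds\,ds'<\infty.$$

Dominated convergence, first in $s$ and then in $x$, shows that (2.8) converges in $L^2(\mathbb R^\kappa)$ to the kernel of $R_{\kappa,H}(t)$. Thus $Q_n(t)\to R_{\kappa,H}(t)$ in $L^2$.

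In particular, $E(\sum_{j=1}^mh_\kappa(X_j))^2$ is regularly varying with index $2\gamma_\kappa\in(1,2)$. By stationarity and Potter's bound, $E|Q_n(t)-Q_n(s)|^2\le C|t-s|^{2\gamma_\kappa-\epsilon}$ when $s,t\in[0,T+1]$ are multiples of $1/n$. The polygonal interpolations of $Q_n$ then satisfy such a bound for all $s,t\in[0,T]$, so they are tight in $C[0,T]$ by Kolmogorov's criterion. Together with the convergence for each $t$, this proves the lemma. □

PROOF OF THEOREM 1.1. By the definition of $g$,

$$\sum_{j=1}^{\lfloor nt\rfloor}f(X_j)=a_nS_n(t)+\sum_{\kappa\le k<K}f_k\sum_{j=1}^{\lfloor nt\rfloor}h_k(X_j).$$

If $\gamma_\kappa<1/\alpha$, then (2.1) shows that the double sum is $o_P(a_n)$ uniformly on $[0,T]$, and Proposition 2.1 gives (ii).

Otherwise $\gamma_\kappa\ge1/\alpha>\frac12$, so $\kappa<K$. Applying (2.1) to the terms with $k>\kappa$, we have, uniformly on $[0,T]$,

$$\sum_{j=1}^{\lfloor nt\rfloor}f(X_j)=a_nS_n(t)+f_\kappa d_nQ_n(t)+o_P(d_n).\tag{2.9}$$

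By (2.6) with $V=\exp(i\sum_lv_lR_{\kappa,H}(t_l))$, the finite-dimensional distributions of $(R_{\kappa,H},S_n)$ converge to those of $(R_{\kappa,H},R^*)$ with independent components. Both coordinates are tight, so by Lemma 2.3 the pair $(Q_n,S_n)$ converges weakly to this limit in $D[0,T]\times D[0,T]$. Addition is $J_1$-continuous at pairs whose first member is a continuous function. Dividing (2.9) by $d_n$ if $\lambda=\infty$, and by $a_n$ if $\lambda<\infty$, completes the proof. □

PROOF OF THEOREM 1.2. Use $f-\mu_n$ in place of $g$. The limit theorem for independent summands again gives (2.2), with $\psi$ the exponent of their limit. For $0<r<\alpha$, both $|e^{iy}-1|$ and $|e^{iy}-1|^p$ are at most $4|y|^r$. Since $\mu_n=O(n^\epsilon)$, taking $r$ close to $\alpha$ gives (2.3). Lemma 2.1 and Proposition 2.1 now apply without change. □
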